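\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Weighted Matching and Minimum-Cost Flow with Predictions\\ in Time Polynomial in the Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dynamic algorithm with \emph{$d$-delayed predictions} knows its requests in advance, except that each one may arrive up to $d$ steps early or late. After polynomial preprocessing, reachability and distance queries take $O(d^2)$ time in this model, however large the graph is. For weighted matching and minimum-cost flow, the query time of known methods grows polynomially with the graph or with the weights.

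We remove this dependence. With polynomially bounded weights and polynomial preprocessing, the exact value of a maximum-weight bipartite matching can be maintained with update time $O(\log n)$ and query time $(d+\log n)^{O(1)}$. The same holds for minimum-cost flow under insertions and deletions of unit-capacity arcs. The algorithms need not know $d$. For matching in graphs of treewidth $\tau$ they also tolerate unpredicted updates, in time polynomial in $\tau$. Under SETH, no such result holds for updates of large capacity.

The main tool is a new form of graph compression. A weighted bipartite graph with $k$ terminals can be replaced by a \emph{semidefinite program} of size $\poly(k,\log n)$, which gives the exact optimum after any bipartite extension at the terminals.
\end{abstract}

\section{Introduction}

Predictions promise dynamic algorithms whose cost depends on how wrong a forecast is, and hardly at all on the size of the input. Henzinger, Saha, Seybold and Ye~\cite{HSSY} developed a complexity theory for this setting. In their most powerful model, the algorithm preprocesses a predicted request sequence in polynomial time, and the true sequence is a reordering in which no request moves by more than $d$ positions. They obtain $O(d^2)$ query time for subgraph connectivity, transitive closure and all-pairs shortest paths. Van den Brand, Forster, Nazari and Polak~\cite{BFNP} independently proved similar bounds for partially dynamic problems.

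These algorithms rest on one observation. At any moment only $O(d)$ edges are uncertain. The rest of the graph can be summarized in advance by the distances between their endpoints, which we call \emph{terminals}.

Matching and flow appear in~\cite{HSSY} only with conditional lower bounds. Distances do not summarize them, because augmenting paths compete for the same vertices. Without weights there is an algebraic substitute: Assadi, Khanna, Li and Tannen~\cite{AKLT} reduce the Tutte matrix to a matrix of order $O(k)$ on $k$ terminals. With weights up to $W$, its entries become rational functions of degree up to about $nW$. The answer is then the order of vanishing of a minor, and the low-order terms of that minor may cancel to any depth. One can instead tabulate all answers, but the table has $2^{\Omega(d)}$ entries. This leaves the following question.
\begin{center}
\emph{Can weighted matching and minimum-cost flow be solved exactly\\ in time polynomial in the prediction error?}
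\end{center}

\subsection{Contribution and Paper Outline}

\paragraph*{Dynamic Algorithms with Predictions}
In Section~\ref{sec:dynamic} we answer this question positively for bipartite matching and for flows with unit-capacity updates. Table~\ref{tab} lists the results.

\begin{theorem}[Informal, cf.\ Theorems~\ref{thm:matching} and~\ref{thm:flow}]
Given $d$-delayed predictions and polynomial preprocessing time, the values of a maximum-weight bipartite matching and of a minimum-cost flow can be maintained exactly, with update time $O(\log n)$ and query time $(d+\log n)^{O(1)}$.
\end{theorem}

The algorithms are not told $d$, and a query never costs more than a constant times recomputation from scratch. Only the preprocessing is randomized. If it succeeds, all answers are correct on all request sequences, so the adversary may be adaptive.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|c|c|}
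\hline
Problem & Prediction & Time per request & Reference\\
\hline
Weighted bipartite matching & delay $d$ & $(d+\log n)^{O(1)}$ & Thm.~\ref{thm:matching}\\
Min-cost flow, unit updates & delay $d$ & $(d+\log n)^{O(1)}$ & Thm.~\ref{thm:flow}\\
Weighted bipartite matching, & delay $d$, & $(d+q+\tau+\log n)^{O(1)}$ & Thm.~\ref{thm:outliers}\\
\quad treewidth $\tau$ & \quad $q$ outliers & & \\
Max flow, arbitrary updates & delay $d$ & not $d^{O(1)}n^{1-\eps}$ (SETH) & Prop.~\ref{prop:lb}\\
\hline
\end{tabular}
\caption{Results for polynomial preprocessing time and polynomially bounded weights.}
\label{tab}
\end{table}

\paragraph*{Compressing a Graph into a Semidefinite Program}
Let $\nu(G)$ be the maximum weight of a matching in $G$. The dynamic algorithms follow from a static theorem, proved in Sections~\ref{sec:space} and~\ref{sec:sdp}.

\begin{theorem}[Informal, cf.\ Theorem~\ref{thm:sketch}]
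A weighted bipartite graph $G$ with $k$ terminals can be compressed in polynomial time into a semidefinite program of size $\poly(k,\log n)$. For every graph $H$ that meets $G$ only in terminals and keeps the union bipartite, $\nu(G\cup H)$ can be computed from this program in time $\poly(k,|H|,\log n)$.
\end{theorem}

The essential point is the evaluation \emph{time}, since a short description that takes exponential time to decode would not give a fast dynamic algorithm. The proof has three steps.
\begin{enumerate}
\item \emph{Few dimensions.} The $2^k$ ways of deleting terminals may give $2^k$ different optimal matchings. After ties are broken, their incidence vectors lie in a space of dimension $k^2+1$. This reduces the number of variables in the matching linear program, but it keeps one constraint $x_e\ge0$ for every edge.
\item \emph{Few equations.} Replace $x_e\geq 0$ by $x_e^2=x_e$. In a space of dimension $D$, these quadratic equations are linear combinations of $O(D^2)$ of them.
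\item \emph{Convexity.} Linearize the retained equations using a positive semidefinite matrix. The discarded equations then hold in linearized form too, and they force $x_e\ge 0$ for \emph{every} edge. So the small program contains all the optimal matchings and contains only fractional matchings. In a bipartite graph, this makes it exact.
\end{enumerate}

\paragraph*{Limits}
Section~\ref{sec:lb} shows that, under SETH, the restriction to unit-capacity updates cannot be dropped. Other restrictions may be artifacts of the proof. We do not handle non-bipartite graphs, because the program does not enforce the odd-set inequalities. We handle outliers only in graphs of small treewidth. The preprocessing time is polynomial in $W$ rather than in $\log W$. Finally, the exponent in the query time is large, and we do not optimize it.

\paragraph*{Related Work}
The closest results are the unweighted sketch of~\cite{AKLT} and the compression of gammoids by Kratsch and Wahlstr\"om~\cite{KW}. Husi\'c, Loho, Smith and V\'egh~\cite{HLSV} raise the issue of similarly concise representations for valuated matroids induced by networks. Low-rank updates of a matrix inverse underlie Sankowski's dynamic matching algorithm~\cite{San} and the sensitivity oracles of~\cite{BS,CKS}. These tolerate arbitrary updates, but the weighted oracles have query time at least $nW$. Other dynamic algorithms with predictions appear in~\cite{BFNP,LS}.

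Each of our three steps draws on a known idea. The first uses weighted determinants and isolation~\cite{MVV}, and is a linear-algebraic counterpart of the dimension formula for the tropical Grassmannian~\cite{SS}. Retaining a basis of low-degree constraints is the sparsification method of Jansen and Pieterse~\cite{JP}. That $x^2=x$ certifies $x\ge0$ in a semidefinite relaxation is basic to~\cite{LoSc}, and it gives the exact relaxations of 2-level polytopes in~\cite{GPT}.

\section{Preliminaries}\label{sec:prelim}

Weighted graphs have edge weights in $\{1,\dots,W\}$ and may have parallel edges. A bipartite graph has sides $L,R$ and $n=|L|+|R|\ge2$ vertices.

\subsection{Dynamic Graphs and Delayed Predictions}

We use the model of~\cite{HSSY}. An update \emph{flips} a weighted edge $(u,v,w)\in L\times R\times\{1,\dots,W\}$, inserting it if it is absent and deleting it otherwise. A query asks for $\nu$ of the current graph. The algorithm preprocesses the initial graph and a predicted request sequence $\hat\rho$ of length $T$. It then receives the true sequence $\rho$ online. We write $G_t$ and $\hat G_t$ for the graphs after the first $t$ requests of $\rho$ and of $\hat\rho$.

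\begin{definition}[Bounded Delay]
The prediction $\hat\rho$ is \textbf{$d$-delayed} for $\rho$ if there is a permutation $\pi$ of $[T]$ with $\hat\rho_i=\rho_{\pi(i)}$ and $|\pi(i)-i|\le d$ for all $i$. It is \textbf{$d$-delayed with $q$ outliers} if this holds after removing the same number, at most $q$, of requests from each sequence.
\end{definition}

\subsection{Tools}

A \emph{fractional matching} is a nonnegative vector on the edges whose sum at each vertex is at most $1$. In a bipartite graph $G$, every fractional matching has weight at most $\nu(G)$. We also use three published results.

\begin{lemma}[Isolation~\cite{MVV}]\label{lem:iso}
Give each of $m$ elements an independent uniform cost in $\{1,\dots,4m\}$. Any fixed nonempty family of subsets has a unique cheapest member with probability at least $3/4$.
\end{lemma}

\begin{theorem}[Frank and Tardos~\cite{FT}]\label{thm:ft}
Given $a\in\Q^p$ and a positive integer $N$, one can compute in polynomial time a vector $\bar a\in\Z^p$ such that $\|\bar a\|_\infty\le 2^{4p^3}N^{p(p+2)}$, and $\ip{a}{b}$ and $\ip{\bar a}{b}$ have the same sign for all $b\in\Z^p$ with $\|b\|_1\le N-1$.
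\end{theorem}

\begin{theorem}[Ellipsoid method, {\cite[Chapter~3]{GLS}}]\label{thm:ellipsoid}
Let $C\subseteq[-3,3]^p$ be closed and convex, with a polynomial-time separation oracle. Given a rational $\sigma>0$, one can distinguish the case $C=\emptyset$ from the case that $C$ contains a cube of side $\sigma$. The running time is polynomial in $p$, the encoding length of $\sigma$, and the size of the description of $C$.
\end{theorem}

\section{A Small Space Containing the Optimal Matchings}\label{sec:space}

Throughout this section, $G=(V,E)$ is a weighted bipartite graph with $V=L\cup R$, and $K\subseteq V$ is a set of $k$ terminals. We keep only a heaviest edge from each parallel class, which changes no value $\nu(G-S)$.

\subsection{Limits of Subspaces}

Let $\xi$ be an indeterminate. For a subspace $\mathcal Y\subseteq\Q(\xi)^E$, define
\[
\mathcal Y(0)=\{\,y(0): y\in\mathcal Y \text{ and no entry of $y$ has a pole at } 0\,\}.
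\]

\begin{lemma}\label{lem:limit}
If $\mathcal Y$ is spanned by $g$ given vectors over $\Z[\xi]$, then $\mathcal Y(0)$ is a subspace of $\Q^E$ of dimension at most $g$. A basis can be computed in time polynomial in the length of the dense encoding of the vectors.
\end{lemma}

\begin{proof}
Assume $\mathcal Y\ne\{0\}$. Let the rows of $Y$ be a maximal independent subset of the given vectors. Choose a set $F$ of columns such that $Y_F$ is square and nonsingular.

By Cramer's rule, each nonzero entry of $Y_F^{-1}Y$ is $\pm\det Y_{F'}/\det Y_F$, where $F'$ differs from $F$ in at most one column. If this entry has a pole at $0$, replace $F$ by $F'$. This lowers the order of vanishing of $\det Y_F$ at $0$, which is a nonnegative integer bounded by the degree. After polynomially many exchanges, $Y_F^{-1}Y$ has no pole at $0$. The determinants can be computed in polynomial time by interpolation.

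Every $y\in\mathcal Y$ equals $y_F\cdot Y_F^{-1}Y$. Hence $\mathcal Y(0)$ is the row space of $(Y_F^{-1}Y)(0)$.
\end{proof}

\subsection{The Dimension Bound}

\begin{lemma}\label{lem:span}
In randomized time $\poly(n,W)$ one can compute a subspace $U\subseteq\Q^E$ of dimension at most $k^2+1$ with the following property. For each fixed $S\subseteq K$, with probability at least $1/2$, the space $U$ contains the incidence vector of a maximum-weight matching of $G-S$.
\end{lemma}

\begin{proof}
\textbf{Passing to perfect matchings.}
Let $G^+$ consist of $G$, a disjoint copy of $G$ on vertices $\bar v$, and a \emph{rung} $v\bar v$ for each $v\in V$. It is bipartite, with $n$ \emph{rows} $L\cup\bar R$ and $n$ \emph{columns} $R\cup\bar L$. Let $m^+$ be its number of edges. Let $\mathcal P_S$ be the set of perfect matchings of $G^+$ that contain the rung of every $v\in S$. The map $P\mapsto P\cap E$ sends $\mathcal P_S$ onto the set of matchings of $G-S$: any such matching extends by its own copy and the rungs of its uncovered vertices.

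Put $b_e=W-w_e$ for $e\in E$, and $b_e=W$ for the other edges of $G^+$. Then $b(P)=nW-w(P\cap E)$ for every perfect matching $P$. Draw independent uniform $r_e\in\{1,\dots,4m^+\}$ and use the costs
\[
c_e=4nm^+b_e+r_e .
\]
Two perfect matchings differ by less than $4nm^+$ in their $r$-values. So a cheapest $P\in\mathcal P_S$ minimizes $b$, and $P\cap E$ is a maximum-weight matching of $G-S$. Apply Lemma~\ref{lem:iso} to the minimizers of $b$ in $\mathcal P_S$ and in $\mathcal P_\emptyset$. With probability at least $1/2$, both families have a unique cheapest member. Call this event $\mathcal E_S$.

\textbf{The algorithm.}
Let $B$ be the $n\times n$ matrix with $B_{ij}=\xi^{c_e}$ for each edge $e=(i,j)$ of $G^+$, and zeros elsewhere. If $\det B=0$, output $U=\{0\}$. Otherwise, let $\mathcal R$ and $\mathcal C$ be the sets of $k$ rows and $k$ columns of the rungs of the terminals. For $e=(i,j)\in E$, $\alpha\in\mathcal R$ and $\beta\in\mathcal C$, define
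\[
y^0_e=B_{ij}\,(B^{-1})_{ji},\qquad
y^{\alpha\beta}_e=B_{ij}\,(B^{-1})_{j\alpha}\,(B^{-1})_{\beta i}.
\]
Let $\mathcal Y$ be the span of these $k^2+1$ vectors, and output $U=\mathcal Y(0)$. After multiplication by $(\det B)^2$, the vectors have entries in $\Z[\xi]$ with degree and coefficient length $\poly(n,W)$. Lemma~\ref{lem:limit} gives the dimension and time bounds.

\textbf{Correctness.}
Assume $\mathcal E_S$. The cheapest member of $\mathcal P_\emptyset$ contributes a term to $\det B$ that cannot cancel, so $\det B\neq0$. Let $P_S$ be the cheapest member of $\mathcal P_S$.

For the analysis, form $B_S$ from $B$ by replacing the entry of the rung of each $v\in S$ with $\xi^{-\Lambda}$, where $\Lambda>n\max_e c_e$. In the expansion of $\det B_S$ over perfect matchings, $P_S$ gives the unique term of lowest degree. In particular, $B_S$ is invertible. For $e=(i,j)\in E$, the cofactor formula gives
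\[
y^S_e:=B_{ij}\,(B_S^{-1})_{ji}
=\frac{\text{sum of the terms of $\det B_S$ whose matching contains $e$}}{\det B_S}.
\]
So $y^S$ has no pole at $0$, and $y^S(0)$ is the incidence vector of $P_S\cap E$.

It remains to show that $y^S\in\mathcal Y$. Let $X=B_S-B$. We have $B^{-1}-B_S^{-1}=B^{-1}XB_S^{-1}=B_S^{-1}XB^{-1}$. Substituting one of these identities into the other gives
\[
B_S^{-1}=B^{-1}-B^{-1}\,N\,B^{-1},\qquad N=X-XB_S^{-1}X .
\]
Since $X$ is supported on $\mathcal R\times\mathcal C$, so is $N$. Therefore
\[
y^S=y^0-\sum_{\alpha\in\mathcal R,\ \beta\in\mathcal C}N_{\alpha\beta}\,y^{\alpha\beta}\in\mathcal Y. \qedhere
\]
\end{proof}

\subsection{Coordinates with Small Coefficients}

The basis from Lemma~\ref{lem:span} may have entries with $\poly(n,W)$ bits, too many to read during a query. We now shorten them.

Let $I=\{0,*\}\cup E\cup V$. The \emph{lift} of $(x_0,x)\in\Q\times\Q^E$ is the vector in $\Q^I$ with the additional coordinates
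\[
x_v=x_0-\sum_{e\ni v}x_e\quad(v\in V),\qquad x_*=\sum_{e\in E}w_ex_e .
\]
For a matching $M$, let $\chi(M)$ be the lift of its incidence vector with $x_0=1$. Its coordinate $*$ equals $w(M)\le nW$, and every other coordinate is $0$ or $1$.

\begin{lemma}\label{lem:coords}
Let $0<\delta<1$ and $D=1+(k^2+1)(k+\lceil\log_2(1/\delta)\rceil)$. In randomized time $\poly(n,W,D)$ one can compute a set $J\subseteq\{0\}\cup E$ with $0\in J$ and $|J|\le D$, and vectors $a_i\in\Q^J$ for $i\in I$, such that the following hold.
\begin{enumerate}
\item[(i)] For $j\in J$, the vector $a_j$ is the $j$-th unit vector. Moreover, $a_v=a_0-\sum_{e\ni v}a_e$ for all $v\in V$, and $a_*=\sum_{e}w_ea_e$.
\item[(ii)] Every entry of every $a_i$ has encoding length $O(D^3\log(nW))$.
\item[(iii)] Call a matching $M$ \emph{represented} if there is $z\in\{0,1\}^J$ with $\ip{a_i}{z}=\chi(M)_i$ for all $i\in I$. With probability at least $1-\delta$, every graph $G-S$ with $S\subseteq K$ has a represented maximum-weight matching.
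\end{enumerate}
\end{lemma}

\begin{proof}
Run Lemma~\ref{lem:span} independently $k+\lceil\log_2(1/\delta)\rceil$ times. Let $\mathcal V$ consist of the lifts of all $(x_0,x)$ with $x_0\in\Q$ and $x$ in the sum of the resulting spaces. Then $\dim\mathcal V\le D$ and $\chi(\emptyset)\in\mathcal V$. By a union bound over $S$, with probability at least $1-\delta$ the space $\mathcal V$ contains $\chi(M)$ for a maximum-weight matching $M$ of each $G-S$. We now shrink $\mathcal V$ without losing any vector of the form $\chi(M)$.

Choose $J\subseteq\{0\}\cup E$ with $0\in J$ such that the projection $\mathcal V\to\Q^J$ is bijective. This is possible because a lift is determined by its coordinates in $\{0\}\cup E$, and $x_0$ is not identically zero on $\mathcal V$. Define $a_i$ by $x_i=\ip{a_i}{x_J}$ for $x\in\mathcal V$. These vectors satisfy (i).

For each $i\in I$, apply Theorem~\ref{thm:ft} to $(a_i,-1)$ with $N=D+nW+1$, and call the output $(\bar a_i,-\gamma_i)$. Taking $b$ to be the last unit vector shows that $\gamma_i\ge1$. If $x=\chi(M)\in\mathcal V$, then $b=(x_J,x_i)$ is integral, has $\|b\|_1\le N-1$, and is orthogonal to $(a_i,-1)$. Hence
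\begin{equation}\label{eq:short}
\ip{\bar a_i}{x_J}=\gamma_i x_i .
\end{equation}

If $a_i=\bar a_i/\gamma_i$ for every $i$, then (ii) holds and we stop. Otherwise some equation~\eqref{eq:short} does not hold identically on $\mathcal V$. Intersect $\mathcal V$ with that hyperplane and start again with a new $J$. The dimension drops, and every $\chi(M)\in\mathcal V$ is retained. So we stop within $D$ rounds, and (iii) holds with $z=\chi(M)_J$.

At all times, $\mathcal V$ is the initial space intersected with at most $D$ hyperplanes that have short coefficients. Each round therefore takes polynomial time.
\end{proof}

\section{Semidefinite Sketches}\label{sec:sdp}

We keep the notation of Lemma~\ref{lem:coords}. For $i\in E\cup V$, define the symmetric $J\times J$ matrix
\[
Q_i=a_ia_i^\top-\tfrac12\big(a_ia_0^\top+a_0a_i^\top\big).
\]
It is the matrix of the quadratic form $x_i^2-x_ix_0$. By Gaussian elimination, choose $\mathcal B\subseteq E\cup V$ such that the $Q_i$ with $i\in\mathcal B$ form a basis for the span of all the $Q_i$. Then $|\mathcal B|\le D(D+1)/2$.

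\begin{definition}[Sketch]
The \textbf{sketch} of $(G,K)$ consists of the vectors $a_i$ for $i\in\mathcal B\cup K\cup\{*\}$, the names of the terminals, and the integers $|E|$, $W$ and $A=\lceil\max_{i\in I}\|a_i\|_2^2\rceil$. It is \textbf{valid} if the event in Lemma~\ref{lem:coords}(iii) holds.
\end{definition}

We write $\ip{Q}{Z}=\operatorname{tr}(QZ)$ for symmetric matrices. The next lemma shows that the stored equations control every edge and vertex, including those that the sketch never mentions.

\begin{lemma}\label{lem:implied}
Let $\eta\ge0$, and let $Z\in\R^{J\times J}$ be symmetric with
\begin{equation}\label{eq:affine}
Z_{00}=1,\qquad \ip{Q_i}{Z}=0\quad(i\in\mathcal B).
\end{equation}
Suppose that $Z+\eta\,\mathrm{Id}\succeq0$. Put $x_i=\ip{a_i}{Za_0}$ for $i\in I$. Then
\[
x_i=a_i^\top Za_i\ \ge\ -\eta A\qquad\text{for all } i\in E\cup V .
\]
Moreover, $\sum_{e\ni v}x_e=1-x_v$ for all $v\in V$, and $x_*=\sum_e w_ex_e$.
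\end{lemma}

\begin{proof}
Each $Q_i$ is a linear combination of those indexed by $\mathcal B$. Hence $0=\ip{Q_i}{Z}=a_i^\top Za_i-x_i$ for all $i\in E\cup V$. Semidefiniteness gives $a_i^\top Za_i\ge-\eta\|a_i\|_2^2\geq-\eta A$. The last two claims follow from Lemma~\ref{lem:coords}(i) and $x_0=Z_{00}=1$.
\end{proof}

We allow several sketches to be combined. Let $G^1,\dots,G^p$ be graphs with terminal sets $K^1,\dots,K^p$, and let $H$ be another weighted graph. We say that they are \emph{glued at terminals} if every vertex of $G^h$ that also belongs to $H$, or to another $G^{h'}$, lies in $K^h$. In their union, edges from different graphs are regarded as distinct.

\begin{theorem}\label{thm:sketch}
The sketch of $(G,K)$ can be computed in randomized time $\poly(n,W,\log(1/\delta))$. It has $(k+\log(2/\delta))^{O(1)}\log(nW)$ bits and is valid with probability at least $1-\delta$.

Suppose that $G^1,\dots,G^p,H$ are glued at terminals and that their union $\Gamma$ is bipartite. Given $H$ and valid sketches of all $(G^h,K^h)$, one can compute $\nu(\Gamma)$ deterministically, in time polynomial in the total encoding length of $H$ and the sketches.
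\end{theorem}

\begin{proof}
The first paragraph follows from Lemma~\ref{lem:coords}, since the sketch stores $O(D^2)$ vectors of length at most $D$.

For the second, let $m$ be the number of edges of $\Gamma$. Let $\bar W\geq 1$ be the largest of the stored weight bounds and the weights in $H$. Let $\bar A\ge1$ be the largest stored value of $A$, with $\bar A=1$ if $p=0$. Put
\[
\theta=\frac1{4(m+1)^2\bar W},\qquad \eta=\frac{\theta}{\bar A}.
\]
We show how to decide, for an integer $0\le\lambda\le m\bar W$, whether $\nu(\Gamma)\ge\lambda$. Binary search then finds $\nu(\Gamma)$.

\textbf{The program.}
The variables are a symmetric matrix $Z^h$ for each sketch and a number $y_f$ for each edge $f$ of $H$. Write $x^h_i=\ip{a^h_i}{Z^ha^h_0}$. The constraints are as follows.
\begin{enumerate}
\item[(a)] Each $Z^h$ satisfies the equations~\eqref{eq:affine} of its sketch.
\item[(b)] $Z^h+\eta\,\mathrm{Id}\succeq0$ for each $h$, and $y_f\ge-\eta$ for each $f$.
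\item[(c)] For each vertex $v$ that is a terminal or belongs to $H$,
\[
\sum_{h:\,v\in K^h}(1-x^h_v)+\sum_{f\in E(H):\,f\ni v}y_f\ \le\ 1+\eta .
\]
\item[(d)] $\sum_h x^h_*+\sum_f w_fy_f\ \ge\ \lambda-\tfrac12$.
\end{enumerate}
Only stored vectors occur in these constraints.

\textbf{If the program is feasible, then $\nu(\Gamma)\ge\lambda$.}
From a feasible point, define a vector $u$ on the edges of $\Gamma$ by $u_e=x^h_e$ for $e\in E(G^h)$ and $u_f=y_f$ for $f\in E(H)$. By Lemma~\ref{lem:implied} and (b), all its entries are at least $-\theta$.

The sum of $u$ at every vertex $v$ is at most $1+\theta$. Indeed, if $v$ is a non-terminal of $G^h$, then it lies in no other graph, and the sum is $1-x^h_v\le1+\theta$. Otherwise the sum is the left-hand side of (c).

Let $u^+$ be the positive part of $u$. Its sum at each vertex is at most $1+(m+1)\theta$, so dividing by this number gives a fractional matching. As $\Gamma$ is bipartite and $\nu(\Gamma)\le m\bar W$, constraint (d) gives
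\[
\lambda-\tfrac12\ \le\ w(u)\ \le\ w(u^+)\ \le\ \big(1+(m+1)\theta\big)\,\nu(\Gamma)\ \le\ \nu(\Gamma)+\tfrac14 .
\]
Both $\lambda$ and $\nu(\Gamma)$ are integers, so $\nu(\Gamma)\ge\lambda$.

This argument also bounds the feasible region. All entries of $u$ lie in $[-1,2]$. By Lemma~\ref{lem:coords}(i) and Lemma~\ref{lem:implied}, each diagonal entry of $Z^h$ is $1$ or an entry of $u$. With (b), it follows that every variable lies in $[-3,3]$.

\textbf{If $\nu(\Gamma)\ge\lambda$, then the program is feasible with slack.}
Take a maximum-weight matching $M$ of $\Gamma$. For $h=1,\dots,p$ in turn, let $S^h\subseteq K^h$ be the set of terminals covered by $M\setminus E(G^h)$. Replace $M\cap E(G^h)$ by a represented maximum-weight matching of $G^h-S^h$, which exists by validity. Since the graphs are glued at terminals, $M$ remains a matching, and its weight does not decrease.

Afterwards, each $M\cap E(G^h)$ is represented by some $z^h\in\{0,1\}^{J^h}$ with $z^h_0=1$. Set $Z^h=z^h(z^h)^\top$, and let $y$ be the incidence vector of $M\cap E(H)$. Then $x^h=\chi(M\cap E(G^h))$. For each edge or vertex $i$ of $G^h$ we get $\ip{Q^h_i}{Z^h}=(x^h_i)^2-x^h_i=0$, so (a) holds. Constraints (b) and (c) hold even with $\eta$ replaced by $0$, and (d) holds with slack at least $1/2$.

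\textbf{Deciding feasibility.}
Let $s$ be the encoding length of the program. It is polynomial in the input length, because $\log(1/\eta)$ is. The equations (a) are consistent, since the empty matching is always represented. Solve them by Gaussian elimination, expressing all variables as affine functions of a subset of free variables. The coefficients have $\poly(s)$ bits.

In the free variables, the feasible region is a closed convex subset of a cube $[-3,3]^{p'}$. If $\nu(\Gamma)<\lambda$, it is empty. If $\nu(\Gamma)\ge\lambda$, consider the point constructed above. Changing each free variable by at most $2^{-\poly(s)}$ changes each $Z^h$ by at most $\eta$ in spectral norm, and each linear inequality by at most $\eta$. So the region contains a cube of side $2^{-\poly(s)}$.

The linear inequalities are easy to separate. For the semidefinite constraints, symmetric Gaussian elimination either certifies $Z^h+\eta\,\mathrm{Id}\succeq0$ or finds a rational vector $g$ with $g^\top(Z^h+\eta\,\mathrm{Id})g<0$, which gives a violated linear inequality. Theorem~\ref{thm:ellipsoid} now distinguishes the two cases in time $\poly(s)$. If there are no free variables, we test the unique solution of (a) directly.
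\end{proof}

\section{Dynamic Algorithms with Bounded Delay Predictions}\label{sec:dynamic}

In this section $T$ and $W$ are polynomial in $n$. Let $\Delta_t$ be the symmetric difference of the edge sets of $G_t$ and $\hat G_t$. We store $\Delta_t$ and the edges of $G_t$ in balanced search trees. A step changes $\Delta_t$ only in the edges flipped by $\rho_t$ and $\hat\rho_t$, so both trees can be maintained in $O(\log n)$ time per request.

\subsection{Maximum-Weight Bipartite Matching}

\begin{theorem}\label{thm:matching}
There is an algorithm for dynamic maximum-weight bipartite matching whose randomized preprocessing of $G_0$ and $\hat\rho$ takes polynomial time and succeeds with probability at least $1-1/n$. If it succeeds, then on every request sequence $\rho$:
\begin{enumerate}
\item each update takes $O(\log n)$ time, and each query is answered exactly;
\item if $\hat\rho$ is $d$-delayed for $\rho$, each query takes $(d+\log n)^{O(1)}$ time.
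\end{enumerate}
The algorithm is not given $d$. Regardless of the prediction, its query time is at most a constant times that of any chosen static algorithm.
\end{theorem}

\begin{proof}
\textbf{Preprocessing.}
For $t\in[T]$ and $h\in\{1,2,4,\dots,2^{\lceil\log_2T\rceil}\}$, let $F_{t,h}$ be the set of edges flipped by $\hat\rho$ at positions in $(t-h,t+h]$. Then $|F_{t,h}|\le2h$. Compute a sketch of $\hat G_t$ with the edges of $F_{t,h}$ removed, taking their at most $4h$ endpoints as terminals. There are $O(T\log T)$ sketches. For a suitable $\delta=1/\poly(n)$, they are all valid with probability at least $1-1/n$.

\textbf{Query.}
At time $t$, find the smallest $h$ with $\Delta_t\subseteq F_{t,h}$. Each test takes $O(h\log n)$ time, because we can reject at once if $|\Delta_t|>2h$. Let $H$ consist of the edges of $F_{t,h}$ that are present in $G_t$. The graphs $G_t$ and $\hat G_t$ agree outside $F_{t,h}$, so $G_t$ is the union of $H$ and the sketched graph. Theorem~\ref{thm:sketch} computes $\nu(G_t)$ in time $(h+\log n)^{O(1)}$.

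We run the static algorithm on $G_t$ in alternating steps with this procedure and return the first answer. This also covers the case that no suitable $h$ exists.

\textbf{Query time.}
Suppose that $\hat\rho$ is $d$-delayed and $h\ge d$. A request predicted at a position at most $t-h$ has arrived by time $t$. A request predicted after position $t+h$ has not. An edge outside $F_{t,h}$ has therefore been flipped equally often in the first $t$ requests of $\rho$ and of $\hat\rho$. Thus $\Delta_t\subseteq F_{t,h}$, and the search stops with $h\le\max\{1,2d\}$.
\end{proof}

\subsection{Minimum-Cost Flow}

Consider a loopless directed multigraph of polynomial size, with integer costs in $[-W,W]$ and polynomially bounded integer capacities. An update flips a named arc of capacity $1$, which has its own endpoints and cost. A query asks for the minimum cost of a circulation. Adding a fixed return arc of suitable capacity and negative cost gives the usual special cases. These include maximum flow, minimum-cost maximum flow, and the minimum total length of a prescribed number of arc-disjoint paths from a source to a sink.

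\begin{theorem}\label{thm:flow}
Theorem~\ref{thm:matching} also holds for dynamic minimum-cost circulation.
\end{theorem}

\begin{proof}
Split the initial arcs into arcs of capacity $1$. Let $\mathcal A$ be the set of all initial and predicted unit arcs, and put $N=|\mathcal A|$ and $C=2NW+1$. Write $c_a$ for the cost of $a$. Build a bipartite graph with vertices $a^-$ and $a^+$ for each $a\in\mathcal A$, and with three kinds of edges:
\begin{itemize}
\item an \emph{idle} edge $a^-a^+$ of weight $C+c_a$ for each $a$;
\item a \emph{successor} edge $a^-b^+$ of weight $C$ whenever the head of $a$ is the tail of $b$;
\item a \emph{blocking} edge $a^-a^+$ of weight $2C+c_a$ for each arc $a$ that is currently absent.
\end{itemize}
The graph has polynomial size and weights. Flipping an arc flips exactly one edge, so a $d$-delayed prediction remains $d$-delayed.

A matching $M$ with $\beta$ blocking edges has weight $C(|M|+\beta)$ plus a term in $[-NW,NW]$. Some perfect matching uses all blocking edges, namely one with no successor edge. Hence every maximum-weight matching is perfect and uses all blocking edges.

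Such a matching is a permutation of $\mathcal A$ that fixes every absent arc. The arcs that it moves form closed walks, and so form a circulation. Conversely, every integral circulation arises this way, by pairing its incoming and outgoing arcs at each vertex. Some minimum-cost circulation is integral. If $N_0$ arcs are absent and the minimum cost is $\mathrm{OPT}$, it follows that
\[
\nu=C(N+N_0)+\sum_{a\in\mathcal A}c_a-\mathrm{OPT}.
\]
We maintain $N_0$ and apply Theorem~\ref{thm:matching}, running a static flow algorithm on the current network in alternating steps. If an arc outside $\mathcal A$ appears, the prediction is not $d$-delayed for any $d$, and we use only the static algorithm.
\end{proof}

\subsection{Outliers in Graphs of Small Treewidth}

Because sketches can be glued together, they also handle updates that were never predicted, provided the predicted graphs have small separators. The dependence on the treewidth is polynomial.

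\begin{theorem}\label{thm:outliers}
Suppose that every $\hat G_t$ has treewidth at most $\tau$. Then, after randomized polynomial preprocessing that succeeds with probability at least $1-1/n$, maximum-weight bipartite matching can be maintained exactly with update time $O(\log n)$ and query time $(|\Delta_t|+\tau+\log n)^{O(1)}$. For a prediction that is $d$-delayed with $q$ outliers, the query time is $(d+q+\tau+\log n)^{O(1)}$.
\end{theorem}

\begin{proof}
For each $t$, compute in polynomial time a rooted binary tree decomposition of $\hat G_t$ with width $O(\tau\log n)$ and depth $O(\log n)$~\cite{BGHK,BH}. Assign each edge to one node whose bag contains both endpoints. For each node $x$, sketch the graph formed by the edges assigned to the subtree of $x$, with the bag of $x$ as its terminal set. Choose $\delta$ so that all sketches are valid with probability at least $1-1/n$.

At a query, mark the root. For each $e\in\Delta_t$, mark one node containing each endpoint, and mark the node to which $e$ is assigned if there is one. Then mark all ancestors of marked nodes. This marks $O((|\Delta_t|+1)\log n)$ nodes. Let $G^1,\dots,G^p$ be the graphs sketched at the unmarked children of marked nodes. For every two vertices in the union of the marked bags, put into $H$ the heaviest edge of $G_t$ joining them, if one exists.

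A non-terminal of $G^h$ occurs only in bags of the corresponding unmarked subtree. So these graphs are glued at terminals. Every edge of $G^h$ is present in $G_t$, since it does not belong to $\Delta_t$. Every other edge of $G_t$ has both endpoints in marked bags, so $H$ contains a parallel edge that is at least as heavy. The union therefore has optimum $\nu(G_t)$, and Theorem~\ref{thm:sketch} gives the query time.

The last claim follows from the bound $|\Delta_t|\le 2d+4q$ in~\cite[Section~8.1]{HSSY}.
\end{proof}

\section{A Lower Bound for Updates of Large Capacity}\label{sec:lb}

The unit-capacity restriction in Theorem~\ref{thm:flow} is necessary, even without costs. We use a network of the kind introduced by Abboud, Vassilevska Williams and Yu~\cite{AVY}, together with the idea from~\cite{HSSY} of padding each round with cancelling flips. SETH implies that, for sets $\mathcal X,\mathcal Z\subseteq\{0,1\}^\ell$ with $|\mathcal X|=|\mathcal Z|=N$ and $\ell=\lceil\log^2N\rceil$, an orthogonal pair cannot be detected in time $N^{2-\Omega(1)}$~\cite{Wil}.

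\begin{proposition}\label{prop:lb}
Assume SETH for randomized algorithms, and let $\eps>0$. No algorithm with $d$-delayed predictions maintains the maximum flow value, under flips of arcs of capacity at most $n$, with polynomial preprocessing time and $d^{O(1)}n^{1-\eps}$ time per request.
\end{proposition}

\begin{proof}
Suppose that there is one. Split $\mathcal X$ into groups of size $n=\lceil N^\gamma\rceil$, for a small constant $\gamma>0$. For each group, build a network with a source, a sink, a vertex for each coordinate, and a vertex for each vector $x$ in the group. There is a unit arc from coordinate $j$ to $x$ if $x_j=1$, and a unit arc from $x$ to the sink. The $\ell$ arcs from the source to the coordinates have capacity $n$ and are initially absent.

To process $z\in\mathcal Z$, flip the source arcs in the support of $z$ and ask a query. The answer is the number of vectors in the group that are not orthogonal to $z$. Then flip these arcs again, and flip every other source arc twice. Whatever $z$ is, this round is a permutation of one fixed block of $2\ell+1$ requests. So $n$ copies of that block form a $2\ell$-delayed prediction for any $n$ rounds.

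Preprocess each network once with this prediction. Process $\mathcal Z$ in batches of $n$ vectors, undoing all changes to memory after each batch. If $\gamma$ is small enough, preprocessing takes $O(N^{3/2})$ time in total. The requests take $(N/n)\cdot N\cdot\ell^{O(1)}n^{1-\eps}=N^{2-\Omega(1)}$ time. Taking the majority of $O(\log N)$ independent runs makes all answers correct with high probability, contradicting SETH.
\end{proof}

\end{document}
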